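\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry,setspace,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{An Identity for Crowdsearch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In \textit{crowdsearch}, agents with private costs compete for a prize by looking for a valuable object. Gersbach, Mamageishvili, and Pitsuwan determined the probability that an unlimited crowd finds the object, and gave conditions under which this limit is approached from below or from above. We give a simpler proof under the same assumptions. Dividing the equilibrium condition by the logarithm of the probability of failure cancels the number of agents and leaves an exact relation between the probability of success and the cost of the marginal searcher. The limit follows by continuity, and the direction of approach from the product rule. The proof needs no Poisson approximation and no differentiation with respect to the number of agents. The same identity gives the known results for finite crowds.
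\end{abstract}

\onehalfspacing

\section{Introduction} \label{sec:introduction}

Organizations often look for something by offering a reward to whoever finds it. A software vendor that posts a bug bounty, for example, leaves it to outside experts to decide whether the search is worth their time. Each further invitation adds a possible finder, but makes the reward less attractive to everyone already invited.

\citet*{gmp}, henceforth GMP, call this process \textit{crowdsearch} and study how the probability of success $P_n$ depends on the number $n$ of agents. Their main theorem, by which we mean their Propositions~4 and~5, concerns large crowds. It identifies the limit of $P_n$, which equals one exactly when search costs can be arbitrarily small. It also shows that $P_n$ eventually rises if $cf(c)$ stays bounded below $2/q$ near the lowest cost, and eventually falls if $cf(c)$ stays bounded above $2/q$ there. Here $f$ is the density of costs and $q$ is the chance that a searcher finds the object.

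This paper derives the theorem from one identity. Let $V$ be the prize, $F$ the cost distribution, and $c_n$ the cost of the marginal searcher. The equilibrium condition and the definition of $P_n$ read
\[
VP_n=n\,c_nF(c_n)
\qquad\text{and}\qquad
\ln(1-P_n)=n\ln\bigl(1-qF(c_n)\bigr).
\]
When the first equation is divided by the second, $n$ cancels:
\[
qV\,g(P_n)=c_n\,g\bigl(qF(c_n)\bigr),
\qquad\text{where}\quad g(x)=\frac{x}{-\ln(1-x)}.
\]
The function $g$ decreases from $1$ to $0$ on $[0,1]$ and has initial slope $-1/2$.

The identity has three consequences. First, as $c_n$ falls to the lowest cost $\cl$, the right-hand side tends to $\cl$. Hence $P_n\to g^{-1}\bigl(\cl/(qV)\bigr)$, whether or not $\cl=0$. Second, $P_n$ rises with $n$ wherever the right-hand side is an increasing function of the threshold. The product rule turns this into a condition on $cf(c)$, and the slope $-1/2$ produces the constant $2/q$. Third, the identity holds for every $n$, so it also gives GMP's results for finite crowds. We prove all five of their propositions and keep their numbering. The statements are theirs; the contribution here is the proof.

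Section~\ref{sec:literature} compares the argument with earlier work, and Section~\ref{sec:model} recalls the model. Section~\ref{sec:analysis} presents the identity and applies it to finite crowds. Section~\ref{sec:large} treats the main theorem, and Section~\ref{sec:conclusion} closes. Proofs are collected in the appendix. Those of Propositions~\ref{prop:limit} and~\ref{prop:tail} rest only on Fact~\ref{fact:g}, Proposition~\ref{prop:eqm}, and Lemma~\ref{lemma:identity}.

\section{Literature} \label{sec:literature}

Crowdsearch is a contest in which the only decision is whether to take part, as in \citet{ghosh2016} and \citet{sarne2017}. Its threshold equilibrium resembles that of the auctions with private entry costs in \citet{moreno2011}.

The closest work is GMP's own proof, and we know of no later simplification. It reaches the two halves of the theorem by separate routes. For the limit, it first analyzes the expected number of searchers, $nF(c_n)$. The case $\cl=0$ takes a subsequence argument. The case $\cl>0$ takes upper and lower bounds on $nF(c_n)$, a Poisson approximation obtained by comparing two series, and an inversion of $(1-e^{-z})/z$. For the direction of approach, it differentiates two equations implicitly in $n$, solves for $\dd P_n/\dd n$, signs the denominator by Bernoulli's inequality, and applies a Taylor expansion to the resulting condition. Of these steps we keep only the inversion. Since $g(1-e^{-z})=(1-e^{-z})/z$, we invert essentially the same function, but in an equation that is exact at every $n$. This is why one argument gives both halves.

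Several ingredients come from that line of work. The relation $VP_n=nc_nF(c_n)$ and its use to show $c_n\to\cl$ are in GMP. So is the way Propositions~\ref{prop:turn} and~\ref{prop:cutoff} are deduced from a sign condition. The random discovery times in our proof of Proposition~\ref{prop:eqm} adapt the model in an earlier version of their paper \citep{gmp-early}. \citet{gpb} extend the limit to several objects, and \citet{nakajima2026} uses the same winning probability and a similar payout relation in a game where searchers choose among locations.

Expressing a group outcome through individual behavior alone has a precedent in the volunteer's dilemma \citep{diekmann1985}. If each player volunteers with probability $p$, indifference fixes $(1-p)^{n-1}$, so the probability of failure is a constant times $1-p$. \citet{noldeke2020} study group size when several volunteers are needed. In crowdsearch the prize is shared, so indifference no longer fixes a power of $1-p$, and the division above takes the place of that step. Finally, $g(x)$ is the logarithmic mean of $1$ and $1-x$, whose integral representation is classical; see \citet{bhatia2008}.

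\section{Model} \label{sec:model}

The model and its assumptions are those of GMP. Each of $n\geq2$ agents privately observes a search cost and then chooses whether to pay it. The costs are independent draws from an absolutely continuous distribution $F$ with support $[\cl,\cu]$, where $0\leq\cl<\cu\leq\infty$. On $(\cl,\cu)$, the density $f$ is continuous and positive. Searchers find the object independently, each with probability $q\in(0,1]$. One finder, selected uniformly at random, receives the prize $V$. An agent's payoff is any prize received less any cost paid. Throughout, $V$ is \textit{admissible}, meaning that
\begin{equation} \label{eq:admissible}
\cl<qV \qquad\text{and}\qquad V\,\frac{1-(1-q)^2}{2}<\cu .
\end{equation}

The expected prize from searching does not depend on an agent's own cost, so a best response is to search when that cost is below a threshold. We consider Bayesian Nash equilibria in which all agents use the same threshold $c$. The object is then found with probability $1-(1-qF(c))^n$, the \textit{probability of success}.

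\section{Equilibrium and the Success Identity} \label{sec:analysis}

We begin with the equilibrium. Define
\begin{equation} \label{eq:phi}
\Phi(c,q,n)\equiv\int_0^q\bigl(1-tF(c)\bigr)^{n-1}\,\dd t
=\frac{1-(1-qF(c))^n}{nF(c)},
\end{equation}
where the second expression applies for $c>\cl$. This turns out to be the probability that a searcher wins when the others use the threshold $c$. Its monotonicity in all three arguments can be read off the integral.

\begin{proposition} \label{prop:eqm}
The equation $c=V\Phi(c,q,n)$ has exactly one solution $c_n$ in the support. It is interior and is the only symmetric equilibrium threshold. It rises strictly with $V$ and $q$, and falls strictly with $n$.
\end{proposition}

Write $P_n\equiv1-(1-qF(c_n))^n$. As in GMP, the equation in Proposition~\ref{prop:eqm} defines $c_n$, and hence $P_n$, for all real $n\geq2$. Everything below is proved for real $n$.

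To state the identity, let
\begin{equation} \label{eq:g}
g(x)\equiv\int_0^1(1-x)^t\,\dd t,\qquad x\in[0,1].
\end{equation}
Fact~\ref{fact:g} in the appendix shows that this is the function of the introduction, and that $g'<0$ on $[0,1)$. Put
\[
G(c)\equiv c\,g\bigl(qF(c)\bigr)
\qquad\text{and}\qquad
L(q,y)\equiv\frac{g(qy)}{q\,|g'(qy)|}\quad\text{for } 0\leq qy<1 .
\]

\begin{lemma} \label{lemma:identity}
For every $n\geq2$,
\begin{equation} \label{eq:identity}
qV\,g(P_n)=G(c_n).
\end{equation}
For every $c\in(\cl,\cu)$, the derivative $G'(c)$ has the sign of $L(q,F(c))-cf(c)$.
\end{lemma}

The function $G$ involves neither $n$ nor $V$. Inviting more agents moves the threshold to the left along this fixed curve, and success becomes more likely exactly when $G$ goes down. In particular, any two crowd sizes can be compared directly:
\begin{equation} \label{eq:compare}
P_n>P_m\quad\Longleftrightarrow\quad G(c_n)<G(c_m).
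\end{equation}

The rest of this section concerns finite crowds and is not needed for the main theorem. Differentiating~\eqref{eq:identity} recovers Lemma~1 of GMP.\footnote{Logarithmic differentiation gives $g'(x)/g(x)=1/x+1/[(1-x)\ln(1-x)]$ on $(0,1)$. Hence
\[
L(q,y)=\frac{-y(1-qy)\ln(1-qy)}{qy+(1-qy)\ln(1-qy)},
\]
which is the formula by which GMP define $L$. We never need this form.}

\begin{corollary} \label{cor:sign}
The derivative $\dd P_n/\dd n$ exists and has the sign of $L(q,F(c_n))-c_nf(c_n)$. Moreover, $L$ is strictly decreasing in each argument.
\end{corollary}

Two results follow. The first allows $P_n$ at most one turning point.

\begin{proposition} \label{prop:turn}
Let $cf(c)$ be non-decreasing. If $\dd P_n/\dd n\geq0$ at $n=m$, then $\dd P_n/\dd n>0$ at all $n>m$.
\end{proposition}

The second shows that a larger crowd can do harm only if the search is easy enough.

\begin{proposition} \label{prop:cutoff}
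Let $cf(c)$ be bounded. There is a cutoff $q^\dagger\in(0,1]$ with the following properties. For $q<q^\dagger$, we have $\dd P_n/\dd n>0$ for all admissible $V$ and all $n\geq2$. For $q>q^\dagger$, some admissible $V$ gives $\dd P_n/\dd n<0$ at $n=2$.
\end{proposition}

\section{Large Contests} \label{sec:large}

We now state the main theorem of GMP. Its first half gives the limits as $n\to\infty$.

\begin{proposition} \label{prop:limit}
We have $c_n\to\cl$ and $P_n\to P_\infty\equiv g^{-1}\bigl(\cl/(qV)\bigr)$. Moreover:
\begin{enumerate}
\item[(i)] For $\cl=0$, we have $P_\infty=1$ and $nF(c_n)\to\infty$.
\item[(ii)] For $\cl>0$, the equation $\cl=V(1-e^{-q\kappa})/\kappa$ has exactly one solution $\kappa>0$, and we have $P_\infty=1-e^{-q\kappa}<1$ and $nF(c_n)\to\kappa$.
\end{enumerate}
\end{proposition}

Setting $qVg(P_\infty)=\cl$ beside~\eqref{eq:identity} gives $G$ a meaning. A crowd of $n$ agents succeeds exactly as often as an unlimited crowd whose lowest cost is $G(c_n)$. Thus $G(c_n)$ is the effective cost of search in the finite crowd.

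The second half gives the direction of approach. A property holds \textit{eventually} if it holds for all $n$ beyond some bound. When $\cl=0$, an eventual decrease is impossible, since $P_n<1$ and $P_n\to1$; this is Corollary~1 of GMP. In general, the direction depends on the slope of $G$ near $\cl$.

\begin{proposition} \label{prop:tail}
The probability of success is eventually
\begin{enumerate}
\item[(i)] strictly increasing in $n$, provided that $\limsup_{c\to\cl^+}cf(c)<2/q$;
\item[(ii)] strictly decreasing in $n$, provided that $\liminf_{c\to\cl^+}cf(c)>2/q$.
\end{enumerate}
\end{proposition}

The two factors of $G(c)=c\,g(qF(c))$ explain the constant. Near $\cl$, a small proportional fall in $c$ raises the second factor in a proportion about $q\,cf(c)/2$ times as large. The effective cost goes down if this ratio is below one, and up if it is above one. The identity applies equally on the boundary between these cases.

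\begin{example}
Let costs be uniform on $[2,3]$, with $q=1$ and $V=4$. Then $cf(c)=c\to2/q$ as $c\to\cl^+$, so neither hypothesis of Proposition~\ref{prop:tail} holds. However, $L(1,F(c))<L(1,0)=2<c$ on $(2,3)$. Hence $G$ is strictly decreasing, and by~\eqref{eq:compare} every additional agent lowers the probability of success. It falls from $P_2=8/9$, at $c_2=8/3$, toward $P_\infty=g^{-1}(1/2)\approx0.797$. \qed
\end{example}

\section{Conclusion} \label{sec:conclusion}

Once the number of agents is eliminated from the equilibrium condition, the effect of crowd size is described by the single curve $G$. Its value at the lowest cost gives the limiting probability of success, and its slope tells whether more agents help.

The argument uses the fact that there is one object and one prize. With objects of different difficulty, as in \citet{gpb}, several probabilities of success enter the equilibrium condition together. We have not examined whether a comparable reduction is available there.

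\singlespacing

\onehalfspacing

\appendix

\section{Mathematical Preliminaries}

The proofs use the following properties of the function in~\eqref{eq:g}.

\begin{fact} \label{fact:g}
We have $g(0)=1$, $g(1)=0$, and $g(x)=x/(-\ln(1-x))$ on $(0,1)$. On $[0,1)$, the function $-g'$ is positive, continuous, and increasing, with $-g'(0)=1/2$. In particular, $g$ is a strictly decreasing bijection of $[0,1]$ onto itself, and both $g$ and $g^{-1}$ are continuous.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact:g}]
Evaluating the integral gives the stated values, and the closed form tends to $0=g(1)$ as $x\to1$. The integrand is smooth for $x<1$, so there
\[
-g'(x)=\int_0^1\frac{t}{(1-x)^{1-t}}\,\dd t .
\]
This is positive, continuous, and increasing in $x$, and equals $1/2$ at $x=0$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:eqm}]
First let $n$ be an integer. Give the agents discovery times that are uniform on $[0,1]$ and independent of each other and of the costs. Let a searcher find the object if her time is at most $q$, and give the prize to the earliest finder. By symmetry the winner is uniform among the finders, so this reproduces the model. A searcher with time $t\leq q$ wins when no rival both searches and has an earlier time. If the rivals use the threshold $c$, this has probability $(1-tF(c))^{n-1}$. Her expected prize is therefore $V\Phi(c,q,n)$.

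For any real $n\geq2$, the integral in~\eqref{eq:phi} shows that $H(c,n)\equiv c-V\Phi(c,q,n)$ is continuous and strictly increasing in $c$. By~\eqref{eq:admissible}, $H(\cl,n)=\cl-qV<0$. If $\cu<\infty$, then $H(\cu,n)\geq\cu-V\int_0^q(1-t)\,\dd t>0$, again by~\eqref{eq:admissible}. If $\cu=\infty$, then $H(c,n)>0$ for $c>qV$. So $H(\cdot,n)$ has a unique zero $c_n$, and it is interior.

The same inequalities rule out equilibria in which nobody or everybody searches. An interior threshold is a best response to itself exactly when it equals the expected prize, that is, when $H=0$. Finally, at each interior $c$, the product $V\Phi$ rises strictly with $V$ and $q$ and falls strictly with $n$. The zero of $H$ moves in the same directions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:identity}]
Put $x=qF(c_n)$. Since $c_n$ is interior, $x$ and $P_n$ lie in $(0,1)$. The equation $c_n=V\Phi(c_n,q,n)$ and the definition of $P_n$ give
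\begin{equation} \label{eq:two}
qVP_n=n\,c_nx
\qquad\text{and}\qquad
-\ln(1-P_n)=-n\ln(1-x).
\end{equation}
Their quotient is~\eqref{eq:identity}. By the product rule,
\[
G'(c)=g(qF(c))+q\,cf(c)\,g'(qF(c))
=q\,\bigl|g'(qF(c))\bigr|\,\bigl[L(q,F(c))-cf(c)\bigr]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
For interior $c$, the function $H$ above is continuously differentiable, with $\partial H/\partial c\geq1$ and
\[
\frac{\partial H}{\partial n}=-V\int_0^q(1-tF(c))^{n-1}\ln(1-tF(c))\,\dd t>0 .
\]
By the implicit function theorem, $c_n$ is differentiable with $\dd c_n/\dd n<0$. Hence $P_n$ is differentiable too, and~\eqref{eq:identity} gives
\[
qVg'(P_n)\,\frac{\dd P_n}{\dd n}=G'(c_n)\,\frac{\dd c_n}{\dd n}.
\]
As $g'(P_n)<0$, the sign of $\dd P_n/\dd n$ is that of $G'(c_n)$, which Lemma~\ref{lemma:identity} provides. By Fact~\ref{fact:g}, $g/|g'|$ is positive and strictly decreasing on $[0,1)$. So $L$ is strictly decreasing in $y$ and in $q$.
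\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:turn}]
By Corollary~\ref{cor:sign} and the hypothesis, $L(q,F(c))-cf(c)$ is strictly decreasing in $c$. If it is non-negative at $c_m$, it is positive at $c_n<c_m$ for all $n>m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cutoff}]
Let $Q$ be the set of $q\in(0,1]$ such that $L(q,F(c))\geq cf(c)$ at all interior $c$. It contains all small $q$, because $cf(c)$ is bounded and
\[
L(q,F(c))\geq L(q,1)=\frac{g(q)}{q\,|g'(q)|}\to\infty\quad\text{as } q\to0 .
\]
Put $q^\dagger=\sup Q$. If $q<q^\dagger$, take $q'\in Q$ with $q'>q$. Then $L(q,F(c))>L(q',F(c))\geq cf(c)$ at all interior $c$, and Corollary~\ref{cor:sign} gives $\dd P_n/\dd n>0$.

If $q>q^\dagger$, take an interior $c$ with $L(q,F(c))<cf(c)$ and set $V=c/\Phi(c,q,2)$. By~\eqref{eq:phi}, $V\int_0^q(1-t)\,\dd t<c<qV$, so $V$ is admissible. Now $c_2=c$, and Corollary~\ref{cor:sign} gives $\dd P_n/\dd n<0$ at $n=2$.
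\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By~\eqref{eq:two}, $c_nF(c_n)=VP_n/n\leq V/n$. Since $cF(c)$ is increasing, and positive for $c>\cl$, this forces $c_n\to\cl$. Thus $G(c_n)\to\cl\,g(0)=\cl$, and~\eqref{eq:identity} gives
\[
P_n=g^{-1}\!\left(\frac{G(c_n)}{qV}\right)\to g^{-1}\!\left(\frac{\cl}{qV}\right)=P_\infty .
\]
If $\cl=0$, then $P_\infty=1$ and $nF(c_n)=VP_n/c_n\to\infty$. If $\cl>0$, then $P_\infty\in(0,1)$ by~\eqref{eq:admissible}. For $\kappa>0$, we have $V(1-e^{-q\kappa})/\kappa=qVg(1-e^{-q\kappa})$. The equation in (ii) therefore says that $1-e^{-q\kappa}=P_\infty$, which has exactly one solution. For this solution, $nF(c_n)=VP_n/c_n\to VP_\infty/\cl=\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By Fact~\ref{fact:g}, $L(q,F(c))\to L(q,0)=2/q$ as $c\to\cl^+$. By Lemma~\ref{lemma:identity}, on some interval $(\cl,\cl+\delta)$ the function $G$ is therefore strictly increasing in case (i) and strictly decreasing in case (ii). The threshold $c_n$ falls strictly with $n$ and eventually lies in this interval. By~\eqref{eq:compare}, $P_n$ is from then on strictly increasing in case (i) and strictly decreasing in case (ii).
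\end{proof}

\end{document}
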